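\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{df}{Definition}
\newtheorem{lemma}[df]{Lemma}
\newtheorem{theorem}[df]{Theorem}
\newtheorem{corollary}[df]{Corollary}
\newtheorem{prop}[df]{Proposition}
\theoremstyle{remark}\newtheorem{remark}[df]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\lr}{\leftrightarrow}

\title[Ramanujan clusters]{Ramanujan clusters and the $\ell^2$ threshold on nonamenable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a converse to Schramm's random walk lemma. For percolation on a nonamenable unimodular vertex-transitive graph, the co-spectral radius of the clusters equals the spectral radius for every symmetric invariant random walk if and only if $p$ is at most the $\ell^2$ boundedness threshold $p_{2\to2}$. The same holds for the FK--Ising model. It follows that the free Ising measure is a weak limit of factor of i.i.d.\ processes exactly up to and including its $\ell^2$ threshold.
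\end{abstract}

\maketitle

\section{Introduction}

A random walk on a nonamenable graph is at least as likely to be in the percolation cluster of its starting point as to be at the starting point itself. We determine when these two probabilities have the same exponential rate for all walks. The answer also tells us at which temperatures local algorithms can approximate the free Ising measure.

\subsection{Percolation and the $\ell^2$ threshold}
Throughout, $G=(V,E)$ is a connected, nonamenable, unimodular vertex-transitive graph of finite degree $d$, with root $o$. Cayley graphs of finitely generated nonamenable groups are examples. Fix $q\in\{1,2\}$, and let $\phi_p$ be the free random-cluster measure with parameters $p\in(0,1)$ and $q$. This is Bernoulli bond percolation if $q=1$, and the FK--Ising model if $q=2$. Let $T_p$ be the matrix with entries $\tau_p(x,y)=\phi_p(x\lr y)$. Writing $\|\cdot\|$ for the operator norm on $\ell^2(V)$, put
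\[p_{2\to2}=\sup\{p:\|T_p\|<\infty\}.\]

For Bernoulli percolation this threshold was introduced by Hutchcroft (2019), who also showed that below it connection probabilities decay exponentially and clusters are ballistic (Hutchcroft 2020). His conjecture that $p_c<p_{2\to2}$ was recently proved by OpenAI (2026a). Our concern is what happens above $p_{2\to2}$.

\subsection{Co-spectral radius and spectral measures}
A \emph{kernel} is a symmetric nonnegative matrix indexed by $V$ and invariant under $\mathrm{Aut}(G)$. A \emph{walk} is a stochastic kernel of finite range. For an invariant function $c$ of two vertices we write
\[\langle K,c\rangle=\sum_{z\in V}K(o,z)\,c(o,z).\]
Thus $\langle P^n,\tau_p\rangle$ is the probability that the walk $P$, run independently of the percolation, is in the cluster of its starting point at time $n$.

\begin{df}
The co-spectral radius of the clusters with respect to a walk $P$ is
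\[\varrho_p(P)=\lim_{n\to\infty}\langle P^{2n},\tau_p\rangle^{1/2n}.\]
The clusters are Ramanujan if $\varrho_p(P)=\|P\|$ for every walk $P$.
\end{df}

We always have $\varrho_p(P)\geq\lim_nP^{2n}(o,o)^{1/2n}=\|P\|$. For $q=1$ and simple random walk, Schramm's lemma (see Kozma 2011) gives equality at $p_c$, and Hutchcroft (2019, Proposition 6.4) extended this to all $p\leq p_{2\to2}$. Ab\'ert, Fr\k{a}czyk and Hayes (2022) developed the general theory of the co-spectral radius. They defined $p_{\rm Ram}$ as the supremum of the parameters with equality for one fixed walk, and showed that $p_{2\to2}\leq p_{\rm Ram}$. To our knowledge, no general result in the opposite direction was available.

The co-spectral radius can be read off from a spectral measure. Give the clusters independent uniform signs, and let $\sigma_v$ be the sign of the cluster of $v$. We call $\sigma$ the \emph{colouring process}. Its covariance is $\tau_p$, and its spectral measure with respect to $P$ is the probability measure $\mu_{p,P}$ on $[-1,1]$ with
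\[\int t^n\,d\mu_{p,P}(t)=\langle P^n,\tau_p\rangle\qquad(n\geq0).\]
So the limit defining $\varrho_p(P)$ exists, and it is the largest absolute value in the support of $\mu_{p,P}$.

\subsection{Main results}

\begin{theorem}\label{main}
Let $G$ be a nonamenable unimodular vertex-transitive graph, and let $q\in\{1,2\}$. For $p\in(0,1)$, these four conditions are equivalent.

$(i)$ $p\leq p_{2\to2}$.

$(ii)$ $\sum_z\tau_r(o,z)^2<\infty$ for every $r<p$.

$(iii)$ For every walk $P$, the measure $\mu_{p,P}$ is supported on the spectrum of $P$ on $\ell^2(V)$.

$(iv)$ The clusters of $\phi_p$ are Ramanujan.
\end{theorem}

The substance of the theorem is $(iv)\Rightarrow(i)$. Nonamenability is needed, since $(iv)$ holds for all $p$ on an amenable graph.

For $q=2$ and $p=1-e^{-2\beta}$, the colouring process is the free Ising measure at inverse temperature $\beta$. Let $\beta_{2\to2}$ correspond to $p_{2\to2}$.

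\begin{theorem}\label{ising}
Let $G$ be a nonamenable unimodular vertex-transitive graph. For $\beta>0$, these three conditions are equivalent.

$(i)$ $\beta\leq\beta_{2\to2}$.

$(ii)$ The free Ising measure at every $\beta'\in(0,\beta)$ is a factor of i.i.d.

$(iii)$ The free Ising measure at $\beta$ is a weak limit of factor of i.i.d.\ processes.
\end{theorem}

In particular, the measure is a factor of i.i.d.\ for $\beta<\beta_{2\to2}$, and it is not one for $\beta>\beta_{2\to2}$. On the $d$-regular tree we have $\tanh\beta_{2\to2}=(d-1)^{-1/2}$, and there the theorem is known. The obstruction above the threshold goes back to Sly (see Lyons 2017). Nam, Sly and Zhang (2022) constructed factors up to a constant multiple of the threshold for large $d$, and OpenAI (2026b) reached the threshold itself.

\begin{remark}
On a general graph we do not decide whether the measure at $\beta_{2\to2}$ is itself a factor of i.i.d. On the tree it is (OpenAI 2026b).
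\end{remark}

The proof of Theorem \ref{main} rests on a lower bound for a triangle diagram, which requires no symmetry.

\begin{prop}\label{triangle}
Consider the model with $q\in\{1,2\}$ on a finite graph with degrees at most $d$. Let $0<r<p<1$, and put $M^2=\max_v(T_rT_pT_r)(v,v)$. For every even $n\geq2$,
\[\|T_r\|^{n-1}\leq 2c_n\Big(1+\frac{2d}r\Big)\Big(2+\frac8{p(p-r)}\Big)^nM^n,\]
where $c_n$ depends only on $n$.
\end{prop}

As $r\uparrow p_{2\to2}$, the norm $\lambda=\|T_r\|$ diverges, and the proposition makes the triangle at least $\lambda^{2-o(1)}$. If the clusters were Ramanujan at some $p>p_{2\to2}$, it would be at most $\lambda^2$. We show that such near equality forces $\tau_p(x,y)\geq\lambda^{-o(1)}$ for all pairs within distance $c\log\lambda$. This is incompatible with the Ramanujan property for simple random walk.

\subsection{Applications}

\subsubsection*{The threshold of a single walk}
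Let $p_{\rm Ram}(P)=\sup\{p:\varrho_p(P)=\|P\|\}$. By Theorem \ref{main},
\[p_{2\to2}=\inf_Pp_{\rm Ram}(P).\]
The infimum cannot be replaced by simple random walk: the inequality of Ab\'ert, Fr\k{a}czyk and Hayes can be strict.

\begin{prop}\label{example}
Let $q=1$, and let $G$ be the Cayley graph of $\mathbb Z_2*\mathbb Z_2*\mathbb Z_3$ generated by the nontrivial elements of the three factors. Then $p_{2\to2}<p_{\rm Ram}(P)$ for simple random walk $P$, and also for its lazy version.
\end{prop}

\subsubsection*{Colouring clusters by local rules}
Bernoulli percolation is a factor of i.i.d.\ for every $p$. Above $p_{2\to2}$, however, its clusters cannot be given independent colours by local rules, even approximately.

\begin{corollary}\label{colour}
For $q=1$ and $p>p_{2\to2}$, the colouring process is not a weak limit of factor of i.i.d.\ processes.
\end{corollary}

\subsubsection*{Outline}
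Section \ref{prel} collects facts on random-cluster measures and spectral measures. We prove Proposition \ref{triangle} in Section \ref{sec:triangle}, Theorem \ref{main} in Section \ref{sec:main} and Theorem \ref{ising} in Section \ref{sec:ising}. Section \ref{sec:app} treats the applications and lists open questions.

\section{Preliminaries}\label{prel}

\subsection{Random-cluster measures}
On a finite multigraph $H$, a set $\omega$ of open edges has probability proportional to
\[p^{|\omega|}(1-p)^{|E(H)|-|\omega|}q^{\#\text{clusters}}.\]
We add the superscript $H$ when the graph is not clear from the context. We use the following standard facts (Grimmett 2006).

The measure satisfies the FKG inequality and increases stochastically with $p$. Conditioning on the states of some edges gives the measure on the corresponding minor, which increases with the configuration conditioned on. In particular, given that the cluster $C_x$ of $x$ has vertex set $C$, the configuration on $H\setminus C$ has law $\phi_p^{H\setminus C}$. For an edge $uv$,
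\begin{equation}\label{edge}
\phi_p(uv\text{ is open})=\frac pq\big(1+(q-1)\phi_p(u\lr v)\big).
\end{equation}

Along a finite exhaustion of $G$, the measures increase to $\phi_p$ and the two-point functions increase to $\tau_p$. Hence $\tau_p(x,y)$ is left-continuous in $p$. For the same reason, all spin correlations of the free Ising measure are left-continuous in $\beta$. By FKG and \eqref{edge},
\begin{equation}\label{fkg}
\tau_p(x,z)\geq\tau_p(x,y)\tau_p(y,z),\qquad\tau_p(x,y)\geq(p/2)^{\mathrm{dist}(x,y)}.
\end{equation}

We need two more classical inequalities on a finite graph $H$. If $C$ is a set of vertices, $y\notin C$ and $z\in C$, then
\begin{equation}\label{SL}
\tau_p(y,z)\leq\sum_{u\notin C,\ v\in C,\ u\sim v}\tau_p^{H\setminus C}(y,u)\,\tau_p(v,z).
\end{equation}
For $q=1$ this follows from the BK inequality. For $q=2$ it is a form of the Simon--Lieb inequality (Lieb 1980; see also Duminil-Copin and Tassion 2016). We have dropped a factor $p$, respectively $\tanh\beta$, from the right side. We set $\tau_p^{H\setminus C}(y,u)=0$ if $y$ or $u$ lies in $C$.

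Second, if $A$ is the adjacency matrix, then entrywise
\begin{equation}\label{der}
(1-p)\frac d{dp}T_p\leq T_pAT_p.
\end{equation}
This is due to Aizenman and Newman (1984) for $q=1$. For $q=2$ it follows from the inequality of Lebowitz (1974),
\[\mathrm{cov}(\sigma_x\sigma_y,\sigma_u\sigma_v)\leq\tau_p(x,u)\tau_p(y,v)+\tau_p(x,v)\tau_p(y,u).\]

\begin{lemma}\label{diverge}
We have $p_{2\to2}>0$. If $p_{2\to2}<1$, then $\|T_r\|\to\infty$ as $r\uparrow p_{2\to2}$.
\end{lemma}

\begin{proof}
We follow Hutchcroft (2019). Since $\phi_p$ is dominated by Bernoulli percolation, $T_p$ has bounded row sums for $p<1/d$.

On a finite connected subgraph $H$, testing \eqref{der} on the Perron eigenvector gives
\[0\leq-\frac d{dp}\|T_p^H\|^{-1}\leq\frac d{1-p}.\]
So the limit $\|T_p\|^{-1}$ is continuous on $(0,1)$. It vanishes for $p>p_{2\to2}$.
\end{proof}

\subsection{Changing the parameter}
Part $(c)$ of the next lemma adapts Theorem 2.38 of Grimmett (1999), which concerns product measures.

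\begin{lemma}\label{compare}
Let $0<r<p<1$ and $\kappa=(p-r)/2$. On every finite multigraph:

$(a)$ If each edge of a sample of $\phi_p$ is closed independently with probability $\kappa$, the result dominates $\phi_r$.

$(b)$ If each edge of a sample of $\phi_r$ is opened independently with probability $\kappa$, the result is dominated by $\phi_p$.

$(c)$ $\phi_r(\mathcal A)\leq\phi_p(\mathcal A)^{1+\kappa}$ for every increasing event $\mathcal A$.
\end{lemma}

\begin{proof}
Let $\xi\leq\xi'$ be configurations on a set of edges not containing $e$. Put $\pi=\phi_r(e\text{ open}\mid\xi)$ and $\pi'=\phi_p(e\text{ open}\mid\xi')$. Applying \eqref{edge} in the two minors gives $\pi'\geq\pi+\kappa$. Thus $(1-\kappa)\pi'\geq\pi$ and $\pi+\kappa(1-\pi)\leq\pi'$. Coupling the edges one at a time proves $(a)$ and $(b)$.

For $(c)$ we use induction on the number of edges. Put $\gamma=1+\kappa$, fix an edge $e$, and let $\pi,\pi'$ be its unconditioned probabilities. Then $\pi\leq\pi'-\kappa\leq(\pi')^\gamma$. Let $a\geq b$ be the $\phi_p$-probabilities of $\mathcal A$ given that $e$ is open and closed, respectively. By the induction hypothesis,
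\[\phi_r(\mathcal A)\leq b^\gamma+(\pi'a)^\gamma-(\pi'b)^\gamma\leq\big(b+\pi'(a-b)\big)^\gamma=\phi_p(\mathcal A)^\gamma.\]
The second inequality holds because $t^\gamma$ is convex and $\pi'b\leq b$.
\end{proof}

Passing to the limit, $(b)$ holds on $G$, and so does $\tau_r\leq\tau_p^{1+\kappa}$.

\subsection{Spectral measures and factor of i.i.d.\ processes}
Unimodularity means that the mass transport principle holds: $\sum_zF(o,z)=\sum_zF(z,o)$ for every invariant $F\geq0$. Nonamenability means that simple random walk has norm less than $1$. See Lyons and Peres (2016) for both notions.

Let $X$ be an invariant real process with finite variance and covariance $c_X$, and let $P$ be a walk. Give the processes $g(P)X$, where $g$ is a polynomial, the inner product $\mathrm{cov}(Y_o,Y'_o)$. Then $P$ acts on them as a contraction, and it is self-adjoint by mass transport. So there is a unique finite measure on $[-1,1]$ whose moments are $\langle P^n,c_X\rangle$. This is the \emph{spectral measure} of $X$ with respect to $P$.

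A process is a \emph{factor of i.i.d.} if it has the law of a measurable $\mathrm{Aut}(G)$-equivariant function of i.i.d.\ vertex labels. The next lemma and its proof are due to Backhausz and Vir\'ag (2017), who treat the adjacency operator.

\begin{lemma}\label{support}
The spectral measure of $X$ is supported on the spectrum of $P$ on $\ell^2(V)$ in each of these cases:

$(a)$ $c_X$ is a pointwise limit of covariances $c$ of invariant processes with $c(o,\cdot)\in\ell^2(V)$;

$(b)$ $X$ takes values in $[-1,1]$ and is a weak limit of factor of i.i.d.\ processes.
\end{lemma}

\begin{proof}
$(a)$ Suppose $c(o,\cdot)\in\ell^2(V)$, and let $\mu$ be the corresponding spectral measure. The identity $\int g\,d\mu=\langle g(P),c\rangle$ extends from polynomials to continuous functions $g$. The right side is zero if $g$ vanishes on the spectrum of $P$. Finally, pointwise convergence of covariances implies convergence of moments, and hence weak convergence of spectral measures.

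$(b)$ Truncate the approximating processes to $[-1,1]$, so that their covariances converge to $c_X$. By martingale convergence, each of them can be approximated in $L^2$ by factors that use only the labels in a finite ball. These have finitely supported covariances, so $(a)$ applies.
\end{proof}

\section{Proof of Proposition \ref{triangle}}\label{sec:triangle}

In this section $H$ is a finite graph, and $\E$ is expectation under $\phi_p$. We begin with two lemmas. For $q=1$, the first is a weighted version of the universal tightness theorem of Hutchcroft (2021), and we use his splitting argument. That theorem was applied to triangle diagrams in Hutchcroft (2022).

\begin{lemma}[Cluster weights]\label{moments}
Let $w\geq0$ be a function on the vertices. Write $w(C)=\sum_{z\in C}w(z)$ and $M_w^2=\sum_{z,z'}w(z)\tau_p(z,z')w(z')$. For every vertex $x$ and every even $n\geq0$,
\[\E\,w(C_x)^{n+1}\leq c_nM_w^n\,\E\,w(C_x),\]
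where $c_n$ depends only on $n$.
\end{lemma}

\begin{proof}
Let $q=1$, and suppose $w(C_x)\geq3t>0$. Take an open spanning tree of $C_x$ rooted at $x$. Among the vertices whose subtree of descendants has weight at least $t$, let $v$ be one farthest from $x$. Starting from $\{v\}$, attach the subtrees of the children of $v$ one at a time, until the weight is at least $t$. Each of these subtrees has weight less than $t$, so the attached vertices weigh less than $2t$ in total. Deleting them leaves a tree that contains $x$ and has weight at least $t$. The two trees are edge-disjoint.

Since $\E\sum_Cw(C)^2=M_w^2$, where the sum runs over clusters, the probability that some cluster has weight at least $t$ is at most $M_w^2/t^2$. The BK inequality gives
\[\phi_p\big(w(C_x)\geq3t\big)\leq\frac{M_w^2}{t^2}\,\phi_p\big(w(C_x)\geq t\big).\]
Multiplying by $t^{n+2}$ and integrating, we get
\[\E\,w(C_x)^{n+3}\leq\frac{n+3}{n+1}\,3^{n+3}M_w^2\,\E\,w(C_x)^{n+1}.\]
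The claim follows by induction.

Let $q=2$, and put $S=\sum_zw(z)\sigma_z$. The expectation of a product of an even number of spins is at least the probability that all their vertices lie in one cluster. By the Gaussian inequality of Newman (1975), it is at most the sum, over all pairings, of the products of two-point functions. Hence
\[\E\,w(C_x)^{n+1}\leq\E[\sigma_xS^{n+1}]\leq(n+1)!!\,\E[\sigma_xS]\,\E[S^2]^{n/2}.\]
Here $\E[\sigma_xS]=\E\,w(C_x)$ and $\E[S^2]=M_w^2$.
\end{proof}

\begin{lemma}[Contacts with a cluster]\label{contact}
For $0<r<p<1$ and any vertices $x,y$,
\[\E\sum_{u\notin C_x,\ v\in C_x,\ u\sim v}\tau_r^{H\setminus C_x}(y,u)\leq\frac4{p(p-r)}\,\tau_p(y,x).\]
\end{lemma}

\begin{proof}
Put $\kappa=(p-r)/2$. When $y\lr u$, let $N(y,u)$ be the number of open edges pivotal for this connection. The connection survives the thinning of Lemma \ref{compare}$(a)$ with probability at most $(1-\kappa)^{N(y,u)}$. Condition on $C_x$ and apply that lemma in $H\setminus C_x$. The left side is then at most
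\[\sum_{(u,v):\,u\sim v}\E\Big[(1-\kappa)^{N(y,u)};\ y\lr u,\ v\lr x,\ y\not\lr x\Big].\]

Opening $uv$ multiplies the probability of a configuration in this event by $p/(q(1-p))\geq p/2$. In the new configuration, $uv$ is pivotal for $y\lr x$, and exactly $N(y,u)$ pivotal edges precede it on the way from $y$. So a configuration in $\{y\lr x\}$ is obtained at most once for each value of $N(y,u)$. The sum is therefore at most
\[\frac2p\sum_{j\geq0}(1-\kappa)^j\,\tau_p(y,x)=\frac2{p\kappa}\,\tau_p(y,x).\qedhere\]
\end{proof}

We now split a connection at parameter $r$ at the point where it first meets an independent cluster at parameter $p$. Aizenman and Graham (1983) use a decomposition of this kind for random currents.

\begin{proof}[{\bf Proof of Proposition \ref{triangle}}]
Write $\tau_r(v,C)=\sum_{z\in C}\tau_r(v,z)$, and put $U=T_rT_p$. Then $U(v,x)=\E\,\tau_r(v,C_x)$. By \eqref{SL}, every vertex set $C$ satisfies
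\begin{equation}\label{split}
\tau_r(y,C)\leq\sum_v\Theta_C(y,v)\,\tau_r(v,C),
\end{equation}
where
\[\Theta_C(y,v)=\mathbf 1_{v\in C}\Big(\mathbf 1_{y=v}+\sum_{u\sim v}\tau_r^{H\setminus C}(y,u)\Big).\]
Put $a=1+4/(p(p-r))$ and $b=1+2d/r$. Lemma \ref{contact} and \eqref{fkg} give, respectively,
\begin{equation}\label{theta}
\E\sum_v\Theta_{C_x}(y,v)\leq a\,\tau_p(y,x),\qquad\Theta_C(y,v)\leq b\,\tau_r(y,v).
\end{equation}

Fix $t>0$. In \eqref{split} take $C=C_x$, and use the bound
\[\tau_r(v,C_x)\leq t+t^{-n}\tau_r(v,C_x)^{n+1}.\]
We estimate the first resulting term by the first part of \eqref{theta}. For the other term we use the second part, and then Lemma \ref{moments} with $w=\tau_r(v,\cdot)$, for which $M_w\leq M$. This yields the entrywise inequality
\[U\leq at\,T_p+bc_n(M/t)^n\,T_rU.\]

Let $\lambda=\|T_r\|$, and let $f\geq0$ be an eigenvector of $T_r$ with eigenvalue $\lambda$. Evaluate both quadratic forms at $f$, and divide by $f^{\top}T_pf>0$. We obtain
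\[\lambda\leq at+bc_n(M/t)^n\lambda^2.\]
The choice $t=\lambda/(2a)$ gives $\lambda^{n-1}\leq2bc_n(2aM)^n$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

\begin{lemma}\label{kernel}
If the clusters of $\phi_p$ are Ramanujan, then
\begin{equation}\label{ram}
\langle K,\tau_p\rangle\leq\|K\|\qquad\text{for every kernel }K.
\end{equation}
\end{lemma}

\begin{proof}
For a walk $P$, \eqref{fkg} gives $\langle P,\tau_p\rangle^{2n}\leq\langle P^{2n},\tau_p\rangle$. So $\langle P,\tau_p\rangle\leq\varrho_p(P)=\|P\|$. Every nonzero kernel of finite range is a multiple of a walk, and every kernel is an increasing limit of kernels of finite range.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
$(i)\Rightarrow(ii)$ is immediate.

$(ii)\Rightarrow(iii)$ follows from Lemma \ref{support}$(a)$ and the left-continuity of $\tau_p$.

$(iii)\Rightarrow(iv)$ holds because $(iii)$ gives $\varrho_p(P)\leq\|P\|$.

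$(iv)\Rightarrow(i)$ Write $p_*=p_{2\to2}$. Suppose that $p>p_*$ and that \eqref{ram} holds. Define
\[s=\frac{p_*+p}2,\qquad\kappa=\frac{p-s}2,\qquad\theta=\frac{p_*}4,\qquad\zeta=\frac{\kappa\theta^2}{d^2}.\]
Fix $0<\eta\leq1/40$. For $r\in[p_*/2,p_*)$ put
\[\lambda=\|T_r\|,\qquad L=T_r^2,\qquad\delta=\lambda^{-2\eta},\qquad R=\Big\lfloor\frac{\log\lambda}{2\log(1/\zeta)}\Big\rfloor.\]
By Lemma \ref{diverge}, $\lambda\to\infty$ as $r\uparrow p_*$. We will show that for large $\lambda$,
\begin{equation}\label{goal}
\tau_p(x,y)\geq\tfrac14\lambda^{-8\eta}\qquad\text{whenever }\mathrm{dist}(x,y)\leq R.
\end{equation}

This leads to a contradiction. Indeed, let $P_0$ be simple random walk. Then \eqref{goal} and \eqref{ram} give
\[\tfrac14\lambda^{-8\eta}\leq\langle P_0^R,\tau_p\rangle\leq\|P_0\|^R.\]
Taking logarithms and letting $\lambda\to\infty$, we get
\[16\eta\log(1/\zeta)\geq\log(1/\|P_0\|)>0.\]
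Since $\zeta$ does not depend on $\eta$, this fails for small $\eta$.

It remains to prove \eqref{goal}. For each vertex $v$ let
\[W(v)=\{z:\tau_s(v,z)\geq\delta\}.\]

\medskip
\emph{Step 1: the sets $W(v)$ have large $L$-mass.}
Apply Proposition \ref{triangle} with parameters $r<s$ along a finite exhaustion of $G$, taking an even $n>2/(\kappa\eta)$. The constant in the proposition stays bounded as $r\uparrow p_*$. Hence, for large $\lambda$,
\[\langle L,\tau_s\rangle=(T_sT_rT_r)(o,o)=(T_rT_sT_r)(o,o)\geq2\lambda^{2-\kappa\eta}.\]
The second equality is the mass transport principle.

For $z\notin W(o)$, Lemma \ref{compare}$(c)$ gives
\[\tau_s(o,z)\leq\delta^{\kappa/(1+\kappa)}\tau_s(o,z)^{1/(1+\kappa)}\leq\lambda^{-\kappa\eta}\tau_p(o,z).\]
By \eqref{ram}, these vertices contribute at most $\lambda^{-\kappa\eta}\|L\|=\lambda^{2-\kappa\eta}$ to $\langle L,\tau_s\rangle$. Since $\tau_s\leq1$, transitivity gives
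\begin{equation}\label{mass}
\sum_{z\in W(v)}L(v,z)\geq\lambda^{2-\kappa\eta}\geq\lambda^{2-\eta}\qquad(v\in V).
\end{equation}

\medskip
\emph{Step 2: two of these sets come close to each other in many places.}
Fix $x,y$ with $\mathrm{dist}(x,y)\leq R$. For each vertex $u$ choose an automorphism taking $x$ to $u$, and let $u'$ be the image of $y$. Put
\[I_z=\{u\in W(o):z\in W(u')\}.\]
By \eqref{fkg}, $\tau_r(v,v')\geq\theta^R\tau_r(v,u)\tau_r(u',v')$ for all $v,v'$. Using this for the middle factor of $T_r^3$, we get
\[T_r^3(o,z)\geq\theta^RL(o,u)L(u',z).\]
If $u\in I_z$, then also $\tau_p(o,z)\geq\delta^2\theta^R$. Multiply these two bounds and sum over all pairs $(u,z)$ with $u\in I_z$. By \eqref{mass},
\[\sum_z|I_z|\,T_r^3(o,z)\,\tau_p(o,z)\geq\delta^2\theta^{2R}\lambda^{4-2\eta}=\theta^{2R}\lambda^{4-6\eta}.\]
But $\langle T_r^3,\tau_p\rangle\leq\lambda^3$ by \eqref{ram}. So there is a vertex $z$ with
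\[|I_z|\geq\theta^{2R}\lambda^{1-6\eta}.\]

\medskip
\emph{Step 3: sprinkling joins the two sets.}
A ball of radius $2R$ has at most $d^{2R+1}$ vertices. Hence we can choose $u_1,\dots,u_m\in I_z$ at pairwise distances greater than $2R$, with
\[m\geq\theta^{2R}\lambda^{1-6\eta}d^{-2R-1}.\]
Fix a shortest path from each $u_i$ to $u_i'$. These paths are disjoint.

By FKG, each event $\{o\lr u_i,\ u_i'\lr z\}$ has $\phi_s$-probability at least $\delta^2$. So with probability at least $\delta^2/2$, at least $\delta^2m/2$ of these events occur. Now open every edge independently with probability $\kappa$. Each path becomes fully open with probability at least $\kappa^R$, independently of the others. As $\zeta^R\geq\lambda^{-1/2}$, we have for large $\lambda$
\[\frac{\kappa^R\delta^2m}2\geq\frac{\zeta^R\lambda^{1-10\eta}}{2d}\geq\frac{\lambda^{1/4}}{2d}\geq1.\]
Thus $o$ becomes connected to $z$ with conditional probability at least $1-e^{-1}\geq1/2$. Lemma \ref{compare}$(b)$ gives $\tau_p(o,z)\geq\delta^2/4$. Finally,
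\[\tau_p(x,y)=\tau_p(u_1,u_1')\geq\tau_p(u_1,o)\,\tau_p(o,z)\,\tau_p(z,u_1')\geq\delta^4/4,\]
which is \eqref{goal}.
\end{proof}

\section{Proof of Theorem \ref{ising}}\label{sec:ising}

Following Nam, Sly and Zhang (2022), we recover the spins from a system of stochastic differential equations. This is Eldan's stochastic localization, in the form described by El Alaoui and Montanari (2022).

The drift is controlled by Corollary 1.3 of Ding, Song and Sun (2023). It states that in a ferromagnetic Ising model on a finite graph with arbitrary external fields, the covariance of two spins is at most their covariance at zero field. Bauerschmidt and Dagallier (2024) use it in a similar way to prove log-Sobolev inequalities.

\begin{lemma}\label{factor}
Let $q=2$ and $p=1-e^{-2\beta}$. If $\|T_p\|<\infty$, then the free Ising measure at $\beta$ is a factor of i.i.d.
\end{lemma}

\begin{proof}
Let $\sigma$ have this law, and put $Y_v(t)=t\sigma_v+B_v(t)$, where the $B_v$ are independent standard Brownian motions, independent of $\sigma$. For $\Lambda\subseteq V$ let $\mathcal F_t^\Lambda$ be generated by $Y_v(s)$ for $v\in\Lambda$ and $s\leq t$. Set
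\[Z_v^\Lambda(t)=Y_v(t)-\int_0^t\E[\sigma_v\mid\mathcal F_s^\Lambda]\,ds\qquad(v\in\Lambda),\]
and write $Z=Z^V$. For finite $\Lambda$, L\'evy's characterization shows that the $Z_v^\Lambda$ are independent standard Brownian motions. By martingale convergence,
\begin{equation}\label{innov}
\E\sup_{s\leq t}|Z_v^\Lambda(s)-Z_v(s)|^2\to0\qquad(\Lambda\uparrow V).
\end{equation}
So the $Z_v$ are independent Brownian motions too. They will be our labels. The joint law of $(\sigma,Z)$ is invariant.

Fix $t>0$ and a finite set $\Lambda\ni o$. By Bayes' formula, $\E[\sigma_v\mid\mathcal F_s^\Lambda]=m_v(Y_\Lambda(s))$, where
\[m_v(h)=\frac{\E\big[\sigma_v\exp(\sum_{u\in\Lambda}h_u\sigma_u)\big]}{\E\big[\exp(\sum_{u\in\Lambda}h_u\sigma_u)\big]}\qquad(h\in\mathbb R^\Lambda).\]
The derivative $\partial m_v/\partial h_u$ is the covariance of $\sigma_u$ and $\sigma_v$ in the field $h$. The FKG and Ding--Song--Sun inequalities, applied along an exhaustion of $G$, give
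\[0\leq\partial m_v/\partial h_u\leq\tau_p(u,v).\]
So for each continuous path $\xi$ in $\mathbb R^\Lambda$, the equation
\[y(s)=\xi(s)+\int_0^sm(y(s'))\,ds'\]
has a unique solution. Put $F^\Lambda(\xi)=y_o(t)$, so that $Y_o(t)=F^\Lambda(Z^\Lambda)$. Iterating the integral inequality for the difference of two solutions gives
\begin{equation}\label{lip}
|F^\Lambda(\xi)-F^\Lambda(\xi')|\leq\sum_{u\in\Lambda}g(u)\sup_{s\leq t}|\xi_u(s)-\xi'_u(s)|,
\end{equation}
where $g(u)=e^{tT_p}(o,u)$. The function $g$ does not depend on $\Lambda$, and it lies in $\ell^2(V)$ because $T_p$ is bounded.

For $D\subseteq\Lambda$, let $F_D^\Lambda$ be obtained from $F^\Lambda$ by integrating the coordinates outside $D$ against Wiener measure. By \eqref{lip} and the inequalities of Efron--Stein and Doob,
\[\E\big(Y_o(t)-F_D^\Lambda(Z_D^\Lambda)\big)^2\leq4t\sum_{u\notin D}g(u)^2.\]
The function $F_D^\Lambda$ also satisfies \eqref{lip}, with the sum restricted to $D$. So for fixed $D$, \eqref{innov} shows that $F_D^\Lambda(Z_D^\Lambda)-F_D^\Lambda(Z_D)\to0$ in $L^2$ as $\Lambda\uparrow V$. The squared distance from $Y_o(t)$ to the space of square-integrable functions of $Z$ is thus at most $4t\sum_{u\notin D}g(u)^2$. Letting $D\uparrow V$, we see that $Y_o(t)$ is a function of $Z$.

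It follows that $\sigma_o=\lim_{t\to\infty}Y_o(t)/t$ equals $f(Z)$ almost surely, for some bounded measurable $f$. Since $(\sigma,Z)$ has an invariant law, we may average $f$ over the compact stabilizer of $o$. The resulting rule recovers $\sigma_v$ at every vertex $v$ and is equivariant.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{ising}}]
$(i)\Rightarrow(ii)$ is Lemma \ref{factor}.

$(ii)\Rightarrow(iii)$ follows from the left-continuity of the free Ising measure.

$(iii)\Rightarrow(i)$ By Lemma \ref{support}$(b)$, condition $(iii)$ of Theorem \ref{main} holds for $q=2$ and $p=1-e^{-2\beta}$. Hence $p\leq p_{2\to2}$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{The threshold of a single walk}
\begin{proof}[Proof of Proposition \ref{example}]
For $a,b>0$ put $f_{a,b}(z)=a^ib^j$, where the reduced word $z$ has $i$ letters of order two and $j$ letters of order three. A letter of order two can be followed by the other such letter, or by one of two letters of order three and then either letter of order two. Therefore
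\begin{equation}\label{sum}
\sum_zf_{a,b}(z)<\infty\quad\Longleftrightarrow\quad a+4ab<1.
\end{equation}

The blocks of $G$ are edges and triangles, so $\tau_p(o,\cdot)=f_{p,t}$ with $t=p+(1-p)p^2$. By Theorem \ref{main} and \eqref{sum}, $p_{2\to2}$ is the solution of $p^2+4p^2t^2=1$. Let $p,t$ take these values. Then $0.57<p<0.58$ and $0.709<t<0.722$.

For $\lambda>\|A\|$, consider $(\lambda-A)^{-1}(o,\cdot)$, normalized to be $1$ at $o$. Since every vertex is a cut vertex, this function has the form $f_{a,b}$. It lies in $\ell^2(V)$, and it satisfies $Af_{a,b}\leq\lambda f_{a,b}$ with equality away from $o$. Also $a,b\leq1$, because the resolvent is positive definite. Letting $\lambda\downarrow\|A\|$, we obtain $a,b>0$ with
\[a^2+4a^2b^2\leq1,\qquad Af_{a,b}\leq\|A\|f_{a,b},\qquad\frac1a+a+2b=\frac1b+1+2a.\]
The last identity comes from the eigenvalue equation at the neighbours of $o$.

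For $(a,b)=(p,t)$, the left side of this identity would exceed $3.7$ and the right side would be less than $3.6$. So $(a,2ab)\neq(p,2pt)$, and the Cauchy--Schwarz inequality gives $pa+4ptab<1$. By \eqref{sum} and continuity, $\sum_zf_{a,b}(z)\tau_{p'}(o,z)<\infty$ for some $p'>p$.

If $P$ is the simple or the lazy walk, then $Pf_{a,b}\leq\|P\|f_{a,b}$. Hence $P^n(o,z)\leq\|P\|^nf_{a,b}(z)$, and so $\varrho_{p'}(P)=\|P\|$.
\end{proof}

\subsection{Colouring clusters by local rules}
\begin{proof}[Proof of Corollary \ref{colour}]
If the colouring process were such a limit, Lemma \ref{support}$(b)$ would give condition $(iii)$ of Theorem \ref{main}. This would imply $p\leq p_{2\to2}$.
\end{proof}

\subsection{Open questions}
\begin{enumerate}
\item For $q=1$ and $p<p_{2\to2}$, is the colouring process a factor of i.i.d.? For $q=2$, is it one at $p_{2\to2}$?
\item Does Theorem \ref{main} hold for other $q\geq1$? We used $q\in\{1,2\}$ in \eqref{SL}, \eqref{der} and Lemma \ref{moments}, and elsewhere only for the values of constants.
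\item Are conditions $(i)$ and $(iv)$ of Theorem \ref{main} equivalent on nonunimodular transitive graphs?
\end{enumerate}

\end{document}
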